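# Optimal Discrimination between Healthy and Sick Subjects by Detrended Analysis of Unedited Heart Rate Recordings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard deviation $\sigma_d$ of RR intervals about a running average has been reported to separate healthy subjects from patients in a few minutes of artefact-free recording. We show that the artefacts need not be identified. From a recording in which any $k$ intervals are wrong we compute a number that never exceeds the true $\sigma_d$ and never falls below an explicit function of the histogram of the true detrended series. The guarantee needs no stochastic model and does not deteriorate with the window length. For every symmetric histogram we prove that no method can guarantee more, up to a remainder that vanishes for long windows and much longer recordings. For a Gaussian histogram and a fourfold contrast between the groups, 7.3% of the intervals may be wrong. Monotone robust scale estimators applied after ordinary detrending fail at 3.1% for a window of 32 beats, and at 0.4% for 256 beats.

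## I. Introduction

Reduced heart rate variability (HRV) is an established marker of autonomic dysfunction and cardiac risk [1]. Its use in screening depends on obtaining a reliable measure from short recordings that no expert has inspected.

Detrended fluctuation analysis [2] and the discrete wavelet transform [3] measure HRV at a chosen time scale. Ashkenazy *et al.* [4] found that a simpler quantity does about as well: the standard deviation $\sigma_d$ that remains when a 32-beat running average is subtracted. In 33 subjects, 512 beats gave an almost complete separation, and the averages for healthy subjects and heart patients differed by a factor of about 4. Their 512-beat segments excluded artefacts. Since then the frequency response and the statistical basis of moving-average detrending have been worked out [5,6], and simple indices have been validated on recordings of 10–120 seconds [7].

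Short recordings are, however, very sensitive to artefacts, and a single one can distort a standard index substantially [8]. Detection and correction algorithms [9,10] are validated empirically. Robust wavelet variances [11,12] apply an M-estimator to the filtered series and have an asymptotic theory for stationary processes. A filter of length $L$ spreads each artefact over about $L$ values before such an estimator sees it. Estimators built on differences of neighbouring values [13] avoid this, but they do not measure variability on the scale of the window. We know of no earlier method with a model-free guarantee for $\sigma_d$ at an artefact rate independent of $L$.

Here we construct such a method and determine how many artefacts any method can tolerate. The results are mathematical, and no new data are analysed.

## II. The Clipped Detrended Time Series

Let $x\in\mathbb R^N$ be the true record, let $3\le L\le N$, and put $h=\lfloor L/2\rfloor$. We mirror the record at its ends: $x_{1-i}=x_i$ and $x_{N+i}=x_{N+1-i}$. For odd $L$, the running average $(Mx)_i$ is the mean of the $L$ values centred at $i$. For even $L$ it is the mean of the two most nearly centred $L$-point averages. The matrix $M$ is symmetric and nonnegative, its rows and columns sum to one, and $M_{ij}>0$ exactly when $|i-j|\le h$. With $A=I-M$, put

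$$r=Ax,\qquad \sigma_d(x)^2=\frac1N\sum_i r_i^2,\qquad W=\max_i|r_i|.$$

We call $y$ a *$k$-corrupted version* of $x$ if they differ in at most $k\le N/2$ places. The places and values are arbitrary. They may form bursts and may depend on $x$. We write $\varepsilon=k/N$.

A missed or spurious R peak also changes the number of intervals. Such errors are covered if the RR series is sampled on a uniform time grid, each sample being the length of the interval that contains it. Then $\varepsilon$ is the fraction of the time affected.

Write $[u]_\tau=\max(-\tau,\min(u,\tau))$. We clip the observed record about the running average of the clipped record itself:

$$z=Mz+[\,y-Mz\,]_\tau ,\qquad \rho^\tau=Az=[\,y-Mz\,]_\tau . \tag{1}$$

The right side of the first equation is the coordinatewise median of $Mz-\tau$, $y$ and $Mz+\tau$. It is continuous and monotone in $z$, and it maps the cube $[\min y,\max y]^N$ into itself. Iteration from the constant vector $\max y$ therefore decreases to a solution.

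Equation (1) is also the optimality condition for minimizing $\frac12z^TAz+\tau\|y-z\|_1$. This is a convex quadratic program, so it is solvable in polynomial time, and all its minimizers have the same $Az$. Cleaning a series by clipping residuals [14] and smoothing with an $\ell^1$ data term [15] are known ideas. Our contribution is the statistic below and the sharp bounds for it.

Let $\phi_t(u)=\min(u^2,t^2)+2t(|u|-t)_+$ be Huber's function [16]. We define the *certified standard deviation* $s_k(y)\ge0$ by

$$s_k(y)^2=\sup_{0\le t\le\tau}\frac1N\Big[\sum_i\phi_t(\rho_i^\tau)-4kt\tau\Big]. \tag{2}$$

Its guaranteed value depends only on the histogram of $r$. Let $T$ be the sum of the $2k$ largest amplitudes $|r_i|$, and let $\tau_*$ be the smallest of these. If $2T\ge\sum|r_i|$, put $t_*=0$. Otherwise let $t_*>0$ be the solution of

$$\sum_i(|r_i|-t_*)_+=2T . \tag{3}$$

For $k=0$ take $t_*=\tau_*=W$. Finally put

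$$G_k^2=\frac1N\sum_i\min(r_i^2,t_*^2). \tag{4}$$

**Theorem 1.** *For every record $x$, every window length and every $k$-corrupted version $y$ of $x$,*

$$G_k\le s_k(y)\le\sigma_d(x).$$

The proof rests on the fact that an artefact disturbs all the other residuals together by no more than it disturbs its own. The argument is an $\ell^1$ contraction estimate of the kind familiar for order-preserving maps [17]. Convex programs are used in a related way in differential privacy, to limit the influence of one vertex on a graph statistic [18].

**Lemma.** *If $y=x$ outside a set $S$, then $\rho=\rho^\tau$ satisfies*

$$\sum_{i\notin S}\big|\rho_i-[r_i]_\tau\big|\le\sum_{i\notin S}(|r_i|-\tau)_++\sum_{i\in S}|\rho_i-r_i| . \tag{5}$$

*Proof.* Put $w=z-x$ and $u=Mw$, so that $w=u+\rho-r$. For $i\notin S$ we have $\rho_i=[r_i-u_i]_\tau$. Hence $\xi_i=\rho_i-[r_i]_\tau$ lies between $0$ and $-u_i$, and $|u_i+\xi_i|=|u_i|-|\xi_i|$. It follows that

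$$|w_i|\le|u_i|-|\xi_i|+(|r_i|-\tau)_+\qquad(i\notin S).$$

For $i\in S$ we have $|w_i|\le|u_i|+|\rho_i-r_i|$. Now sum over $i$ and use $\sum|u_i|\le\sum|w_i|$, which holds because the columns of $M$ sum to one. ∎

*Proof of Theorem 1.* Fix $0\le t\le\tau$, and let $S$ be the set of corrupted places. Since $\phi_t$ is $2t$-Lipschitz, (5) shows that $\sum\phi_t(\rho_i)$ lies between the two numbers

$$\sum_{i\notin S}\Big(\phi_t([r_i]_\tau)\pm2t(|r_i|-\tau)_+\Big)+\sum_{i\in S}\Big(\phi_t(\rho_i)\pm2t|\rho_i-r_i|\Big).$$

Take the upper sign. A term outside $S$ equals $\phi_t(r_i)\le r_i^2$. Since $|\rho_i|\le\tau$, a term in $S$ is at most

$$(2t\tau-t^2)+2t\tau+2t|r_i|\le4t\tau+r_i^2 .$$

Take the lower sign. A term outside $S$ equals $\psi(r_i)$, where

$$\psi(u)=\phi_t(u)-4t(|u|-\tau)_+ .$$

Since $\phi_t(u)\ge2t|u|-t^2$, a term in $S$ is at least $-t^2-2t|r_i|$. This is at least $\psi(r_i)-4t\tau$, because

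$$\psi(u)+2t|u|=\phi_t([u]_\tau)+2t\,|[u]_\tau|\le4t\tau-t^2 .$$

Together these estimates give

$$\sum_i\psi(r_i)-8kt\tau\;\le\;\sum_i\phi_t(\rho_i)-4kt\tau\;\le\;\sum_ir_i^2 . \tag{6}$$

The right inequality proves $s_k\le\sigma_d$.

For the other bound we may assume $t_*>0$. Note that $\sum(|r_i|-\tau_*)_+=T-2k\tau_*\le T$, so (3) gives $t_*\le\tau_*$. At $(t,\tau)=(t_*,\tau_*)$,

$$\sum_i\psi(r_i)=NG_k^2+4t_*T-4t_*(T-2k\tau_*)=NG_k^2+8kt_*\tau_* . \tag{7}$$

The left inequality of (6) now gives $s_k\ge G_k$. ∎

The proof applies to any nonnegative $M$ with unit row and column sums. Weighted or periodically closed windows are therefore covered too.

A finite computation suffices. For fixed $\tau$, the expression in (2) is piecewise quadratic in $t$. Nothing is gained by increasing $\tau$ beyond $\max|(Ay)_i|$, where $z=y$. If $\tau$ is restricted to multiples of $\gamma$, the upper bound is unaffected. Since $\psi$ is nondecreasing in $\tau$, rounding $\tau_*$ upward lowers the bound on $s_k^2$ by at most $8\varepsilon t_*\gamma$. When $G_k>0$ we have $\varepsilon<1/4$ and $G_k^2\ge2\varepsilon t_*^2$, so this loss is at most $3\gamma G_k$. The computed value is then at least $G_k-3\gamma$.

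## III. The Limit of Discrimination

The preceding section shows that the value $G_k$ survives any $k$ artefacts. We now show that no other treatment of the recording, including any editing algorithm, can guarantee more. As in the theory of breakdown points [19], we use two records that differ in at most $2k$ places. Such records have a common $k$-corrupted version, obtained by taking half of the disputed values from each.

**Theorem 2.** *Let $N=2n$, and let $\pm\alpha_1,\dots,\pm\alpha_n$ be any list with $0\le\alpha_j\le W$. Let $G_k$ be computed from this list. There are records $x$ and $x'$, differing in at most $2k$ places, such that $Ax$ is a rearrangement of the list and*

$$\sigma_d(x')^2\le G_k^2+\eta W^2,\qquad \eta=\frac8{L^2}+\frac{13L}N .$$

*Proof.* The kernel of the symmetric matrix $A$ consists of the constants, so every vector with zero sum is a detrended series. For $k=0$ or a zero list take $x'=x$. Suppose next that $k\ge1$ and $t=t_*>0$.

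*Arrangement.* Call the $k$ largest $\alpha_j$ large, the others that exceed $t$ medium, and the rest small. In the first half of $r$ we give the large values a plus sign and the others a minus sign. Define a target $c_i=-t$ at large and medium places and $c_i=r_i$ at small places.

Then $d_i=r_i-c_i$ equals $\alpha+t$ at a large place, $-(\alpha-t)$ at a medium place, and $0$ at a small place. Equation (3) says exactly that these numbers sum to zero.

Put the large and medium values in places $1,\dots,p$, with the medium ones in decreasing order of amplitude. Take a large value when the partial sum of $d$ is at most $-t$, and a medium value otherwise. Once one kind is used up, append the other, so that the partial sum moves monotonically to zero. Upward steps are at most $W+t$ and downward steps at most $W-t$. Hence all partial sums lie in $[-W,W]$.

Put the small values in places $p+1,\dots,n$. Let $J$ reverse a vector of length $N$. Complete $r$ and $c$ so that $Jr=-r$ and $Jc=-c$, and extend $d$ by zeros. Then

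$$r-c=d-Jd,\qquad \|c\|_2^2=NG_k^2 .$$

Choose $x$ with $Ax=r$.

*The second record.* Let $g_i=-d_i$ at medium places. At every other place let $g$ take its value at the next medium place, or $0$ if there is none. Then $g$ is nonincreasing, $0\le g\le W-t$, and $v=d+g$ vanishes outside the $k$ large places. Put $x'=x-v+Jv$. Since $AJ=JA$,

$$Ax'=c+e-Je,\qquad e=d-Av=Md-Ag .$$

*The remainder.* The mirrored extensions of $d$ and of $d-Jd$ have partial sums in $[-W,W]$. So all entries of $Md$ and $M(d-Jd)$ have modulus at most $2W/L$.

The vector $g$ is a combination of indicators of initial segments, with nonnegative coefficients of total at most $W$. The image of such an indicator under $A$ has at most $L$ nonzero entries, each of modulus at most one. Hence $\|Ag\|_2\le W\sqrt L$, and

$$\|e-Je\|_2^2\le\Big(\frac{2W\sqrt N}L+2W\sqrt L\Big)^2\le W^2\Big(\frac{8N}{L^2}+8L\Big). \tag{8}$$

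Since $Jc=-c$ and $\sum e_i=0$, the cross term is

$$2\langle c,e-Je\rangle=4\sum_i(c_i+t)e_i .$$

Here $c_i+t=0$ for $i\le p$, and $e_i=0$ for $i>p+h$. In the remaining places $0\le c_i+t\le2t$ and $e_i\le2W/L+W-t$. The cross term is therefore at most $8tW+4Lt(W-t)\le(8+L)W^2$. Altogether,

$$N\sigma_d(x')^2\le NG_k^2+W^2\big(8N/L^2+9L+8\big).$$

Finally suppose $G_k=0$. Let $j<k$ be the largest index with $G_j>0$, and write $t_j$ and $T_j$ for the quantities in (3) at index $j$. Then

$$\sum_i\min(|r_i|,t_j)=\sum_i|r_i|-2T_j\le2T_{j+1}-2T_j\le4W .$$

Hence $NG_j^2\le4W^2$. Apply the construction with $j$ in place of $k$, and use $9L+12\le13L$. ∎

Suppose now that the healthy records are those with a given symmetric histogram, and that patients are those with $\sigma_d\le b$.

- If $b<G_k$, the rule "healthy when $s_k(y)>b$" makes no error.
- If $b^2\ge G_k^2+\eta W^2$, one observed recording can come from either group, so every rule makes errors.

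The two bounds meet as $L$ and $N/L$ grow.

At $N=512$ and $L=32$ the remainder $\eta$ is not small, but there are histograms for which it can be dropped entirely. Let $L\ge5$, $3k\le n-h$ and $q=\lceil L/3\rceil/L<1/2$. Let $c$ equal $-t$ on the first half and $t$ on the second. Let $v$ equal $H\ge2t/(1-2q)$ at places $2,5,\dots,3k-1$ and zero elsewhere. Take $Ax'=c$ and $x=x'+v-Jv$.

Since $0\le Mv\le qH$, the $2k$ altered places carry the largest amplitudes of $Ax$, and every amplitude is at least $t$. The vector $Av$ is supported in the first half, and the identity $\sum(Av)_i=0$ is (3) with $t_*=t$. Thus $G_k=t=\sigma_d(x')$. For the parameters of ref. [4] this covers every $k\le80$.

## IV. The Required Interval Length

We next turn these bounds into the length of recording needed to absorb $k$ artefacts.

**Corollary.** *Suppose healthy records have $\sigma_d\ge a$ and $W\le\kappa\sigma_d$, where $\kappa\ge1$, and patients have $\sigma_d\le b$, where $0<b<a$. The rule "healthy when $s_k>b$" makes no error if*

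$$N>\frac{4\kappa^2a}{a-b}\,k . \tag{9}$$

*If $N/k$ is held at any smaller constant, every rule makes errors once $L$ and the ratio $N/L$, with $N$ even, are large enough.*

*Proof.* By the Cauchy–Schwarz inequality and the definition of $t_*$,

$$N\sigma_dG_k\ge\sum_ir_i[r_i]_{t_*}=N\sigma_d^2-\sum_i|r_i|(|r_i|-t_*)_+\ge N\sigma_d^2-4kW^2 .$$

So $G_k\ge\sigma_d(1-4\kappa^2\varepsilon)$, which exceeds $b$ under (9).

Conversely, let a fraction $\kappa^{-2}$ of the amplitudes, rounded upward, equal $\kappa a$, and let the others vanish. This histogram is healthy, and (3) gives $G_k\to a(1-4\kappa^2\varepsilon)_+<b$. Apply Theorem 2. ∎

Knowledge of the healthy histogram gives a better figure than (9). Let $Z$ be a standard normal variable with density $f$. For a Gaussian histogram, in units of $\sigma_d$, equations (3) and (4) become

$$P(Z>\tau_*)=\varepsilon,\qquad E(|Z|-t_*)_+=4f(\tau_*),\qquad G^2=E\min(Z^2,t_*^2). \tag{10}$$

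Solving $G=b/a$ with normal tables gives the following limits. None of them involves $L$.

| Contrast $a/b$ | $t_*$ | $\tau_*$ | Limiting artefact rate | Beats per artefact |
|---|---|---|---|---|
| 2 | 0.601 | 1.764 | 3.88% | 25.7 |
| 4 | 0.270 | 1.451 | 7.34% | 13.6 |
| $\infty$ | 0 | 1.177 | 11.95% | 8.4 |

In the last row, $2\varepsilon\approx0.239$ is the fraction of Gaussian amplitudes that carries half their sum. The same constant appears in $\ell^1$ decoding [20]. At the contrast reported in ref. [4], a segment of 512 beats tolerates about 37 arbitrary wrong intervals.

Two standard alternatives tolerate only a fraction of order $1/L$.

First, consider any statistic that is nondecreasing in each amplitude $|(Ay)_i|$. This includes quantiles of the amplitudes, their trimmed and Winsorized mean squares, and monotone M-estimators of scale. Add a spike of height $H$ to a patient's record at places $h+1,\,3h+2,\dots$, with one more at $N$ if needed to bring every beat within distance $h$ of a spike. This takes at most $\lceil N/L\rceil$ spikes.

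Every row of $M$ gives the spikes a total weight strictly between 0 and 1. So every amplitude tends to infinity with $H$, and the patient eventually scores at least as high as any given healthy record. Sixteen artefacts in 512 beats suffice at $L=32$, whatever the contrast. In long recordings ref. [4] found the widest separation at $L=256$ to $2048$, where the rate needed falls to between 0.4% and 0.05%.

Second, the decimated wavelet coefficients at scale $L=2^m$ are $N/L$ linear functions of the record. Some $N/L$ columns of their matrix span its range, so changing $N/L$ beats can make them all vanish. For $k\ge N/(2L)$, every record therefore shares a $k$-corrupted version with a record whose wavelet standard deviation is zero. No positive guarantee like that of Theorem 1 exists for this measure, by any algorithm. At $N=512$ and $L=32$ this happens at eight artefacts. In this respect $\sigma_d$ is strictly better than the wavelet measure.

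Inequality (6) also accounts for sampling error. Suppose $r$ is a Gaussian vector with $N(0,\sigma^2)$ entries, whose covariance matrix has norm at most $\Lambda\sigma^2$. A $K$-Lipschitz function of $r$ exceeds its mean by $u$ with probability at most $\exp(-u^2/2K^2\Lambda\sigma^2)$, and the same holds for downward deviations [21].

The functions $N^{-1}\sum\psi(r_i)$ and $\sigma_d$ have $K=2t/\sqrt N$ and $K=1/\sqrt N$. Put $\theta=\sqrt{2\Lambda\ln(1/\delta)/N}$ and take $G,t_*$ from (10). By (6), and by (7) with averages replaced by expectations, each of the bounds

$$s_k^2\ge\sigma^2(G^2-2t_*\theta),\qquad s_k\le\sigma(1+\theta)$$

holds with probability at least $1-\delta$, simultaneously for all $k$-corrupted versions.

For example, $\varepsilon=2\%$ gives $t_*=0.920$ and $G^2=0.464$. At $\theta=0.2$ the bounds imply $s_k>0.3\sigma$ and $s_k\le1.2\sigma$. Hence $N\ge50\Lambda\ln(1/\delta)$ beats separate $\sigma\ge a$ from $\sigma\le a/4$ with error probability at most $\delta$.

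## V. Daily Variation in Unedited Recordings

Ref. [4] also follows $\sigma_d$ from segment to segment through the day. Over 24 hours artefacts tend to cluster, and a bound on their number in each segment may not be available. A bound on the total is enough.

Solve (1) once for the whole recording and divide it into $B$ equal segments. Let $\sigma_j^2$ and $\hat\sigma_j^2$ be the mean squares of $r$ and $\rho^\tau$ on segment $j$.

**Theorem 3.** *For every $\tau\ge0$,*

$$\frac1B\sum_{j=1}^B|\hat\sigma_j^2-\sigma_j^2|\le4\varepsilon\tau^2+\frac2N\sum_i(r_i^2-\tau^2)_+ . \tag{11}$$

*No estimator satisfies (11) for all $N$, $L$ and $k$ with a constant smaller than 4 in the first term.*

*Proof.* Write $\bar r_i=[r_i]_\tau$ and $D_i=|\rho_i-\bar r_i|$. The Lemma gives

$$\sum_{i\notin S}D_i\le\sum_i(|r_i|-\tau)_++\sum_{i\in S}D_i .$$

Since $|\rho_i+\bar r_i|\le2\tau-D_i$, it follows that

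$$\sum_i|\rho_i^2-\bar r_i^2|\le2\tau\sum_i(|r_i|-\tau)_++\sum_{i\in S}D_i(4\tau-D_i)\le\sum_i(r_i^2-\tau^2)_++4k\tau^2 .$$

Adding $\sum(r_i^2-\bar r_i^2)=\sum(r_i^2-\tau^2)_+$ and grouping the terms by segment proves (11).

For the converse, fix $\tau>0$ and $0<\varepsilon<1/4$. Apply Theorem 2 with all amplitudes equal to $\tau$, so that $G_k=\tau(1-4\varepsilon)$. On the common corrupted version, any estimator has mean error at least $\tau^2(4\varepsilon-8\varepsilon^2-\eta/2)$ for $x$ or for $x'$. The last term of (11) vanishes for $x$. By (8) it is at most $2\tau^2(2\sqrt\eta+\eta)$ for $x'$. Let $\eta\to0$ and then $\varepsilon\to0$. ∎

Pairing each segment with its estimate shows that (11) also bounds the earth mover's distance between the true and estimated daily histograms of $\sigma_j^2$.

## VI. Conclusion

The discrimination of Ashkenazy *et al.* can be carried out on unedited recordings, given only an upper bound $k$ on the number of wrong intervals. The statistic $s_k$ never reports more variability than the true record has, and it always retains at least $G_k$. The tolerable artefact rate is thereby raised from order $1/L$ to a constant, and this constant is asymptotically the best possible for every symmetric histogram.

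The optimality concerns the worst case over the order of the beats and the placing of the artefacts. A method that assumes a particular form of artefact may do better when its assumption holds. The premise that the true $\sigma_d$ separates the clinical groups remains an empirical finding, and the performance of $s_k$ on patients has yet to be tested.
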